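\documentclass[twocolumn,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Entropy Production in Expanding Quantum Gases: \\ Conformal Symmetry, Bound Clusters, and Exact Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this article we determine when a freely expanding quantum gas develops an emergent conformal symmetry, without requiring a scale invariant Hamiltonian, and how much entropy it produces when it does not. The results are non-perturbative. They hold for any fixed particle number $N$, in any dimension $d$, and for every pure or mixed initial state of finite energy and size. For bounded short range pair potentials, we show that the symmetry emerges if and only if no particles leave in bound clusters. We measure its failure by a trace distance $\delta_1$ between conformally related one-body density matrices, and prove that the one-body entropy obeys $S_1(t)=d\,\delta_1\ln t+o(\ln t)$. The entropy production rate is thus {\em equal} to the degree of symmetry breaking, up to the factor $d$. More generally, we find the scales at which the spectrum of every $m$-body density matrix concentrates, and from them its entropy production rate, also in the presence of long range tails. When a scale invariant fixed point is perturbed by a repulsive power law of scaling dimension $2-\alpha$, the $m$-body entropy, $m\le N/2$, saturates for $0<\alpha<1$, grows as $dm\ln\ln t$ for $\alpha=1$, and grows as $dm(\alpha-1)\ln t$ for $1<\alpha<2$.
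\end{abstract}

\maketitle

\section{Introduction}

An atomic cloud released from its trap is one of the simplest many-body systems that can be driven far from equilibrium. It is isolated, and its interactions can be tuned from weak to resonant. It is therefore a natural place to ask which features of the long time dynamics are fixed by symmetry, and what is lost when that symmetry is absent.

The symmetry of interest here is the non-relativistic conformal transformation \cite{Hagen72,Niederer72}:
\begin{align}
{\bf r}'&=\frac{{\bf r}}{1-\lambda t}, & t'&=\frac{t}{1-\lambda t}.
\label{eq:conf}
\end{align}
For scale invariant gases it fixes the breathing frequency \cite{Rosch97}, yields exact scaling solutions and towers of trapped states \cite{Castin04,Werner06,Nishida07}, and forbids a bulk viscosity \cite{Son07}. Its consequences have been observed in expanding unitary Fermi gases \cite{Elliott14}.

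Maki and Zhou \cite{Maki19} showed that at a scale invariant fixed point the $m$-body density matrices become conformally invariant at long times, whatever the initial state. Building on Ref.~\cite{Maki18}, they argued that a perturbation of scaling dimension $2-\alpha$ destroys this emergent symmetry when $\alpha\ge1$. They also proposed the entropy production rate as a parameter for its breaking. The entropy in Ref.~\cite{Maki19}, however, is the von Neumann entropy of all $N$ particles, which is conserved by every unitary evolution. Later work treated the hydrodynamic entropy of trapped gases near a fixed point \cite{Maki20,Maki23}, and the entanglement of spatial regions at the fixed point \cite{Maki24}. To our knowledge, no microscopic entropy has been shown to measure the breaking of the symmetry.

Relevant clues come from two-particle problems and quadratic models. The spreading of the center of mass entangles the members of a pair \cite{Fedorov04,Pinheiro11}, and free modes of quadratic Hamiltonians give a logarithmic growth of entropy \cite{Hackl18}. The entropy generated in a short range collision instead saturates \cite{Benedict11,Giraud26}. These observations lead to three questions.

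1) {\em For which Hamiltonians and initial states does conformal symmetry emerge, if scale invariance is not assumed?}

2) {\em Is there an exact relation between entropy production and the degree to which the symmetry is broken?}

3) {\em How does the entropy production depend on the scaling dimension of a perturbation to a fixed point?}

We answer them using the entropy $S_m$ of the reduced $m$-body density matrix. For short range potentials our central result is:
\begin{equation}
\lim_{t\to\infty}\frac{S_1(t)}{d\ln t}=\delta_1=f_b .
\label{eq:main}
\end{equation}
Here $\delta_1$ is the trace distance by which the one-body density matrix fails to be conformally invariant, and $f_b$ is the mean fraction of particles that leave in bound clusters.

A simple picture anticipates the results. The cloud has size $t$, and the entropy per particle is roughly $d\ln(t\,\Delta p)$, with $\Delta p$ the local momentum spread. For a free particle $\Delta p\sim1/t$. This is the conformal cooling of Ref.~\cite{Maki19}, and it keeps the entropy bounded. A bound particle retains its internal momentum and does not cool, so it gains the entropy $d\ln t$ of a Joule expansion. A potential $r^{-\mu}$ with $\mu<1$ gives $\Delta p\sim t^{-\mu}$, which is intermediate. The derivations below do not rely on this picture.

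The article is arranged as follows. Section~\ref{sec:frame} defines the symmetry defect and the entropies, and Sec.~\ref{sec:modes} gives three properties of density matrix spectra. We apply these to general pair potentials in Sec.~\ref{sec:pair}, and to perturbed fixed points in Sec.~\ref{sec:fixed}. Section~\ref{sec:entropy} contains the entropy production laws, and we conclude in Sec.~\ref{sec:conclusion}. The technical steps are proved in the appendices.

\section{The Conformal Frame and the Symmetry Defect}
\label{sec:frame}

We consider $N\ge2$ identical bosons or fermions in $d\geq1$ dimensions, with finitely many spin states and spin independent interactions. We set $\hbar$ and the mass to unity, and write $X,P\in\mathbb R^{dN}$ for the collected positions and momenta. The initial state is arbitrary, except that its energy and $\langle|X|^2\rangle$ are finite. Mixed states are purified. We thus always work with a unit vector $\psi(t)=e^{-iHt}\psi(0)$, which carries discrete labels for the spins and the purifying system. The letter $c$ denotes positive constants that do not depend on $t$.

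For $1\le m<N$, let $A$ denote the first $m$ particles and $B$ everything else. The density matrix of $A$, normalized to unit trace, is $\rho_m(t)$.

For $t\ge1$ we pass to the conformal frame by:
\begin{equation}
\phi(t,Y)=(U_t\psi)(Y)=t^{dN/2}e^{-it|Y|^2/2}\,\psi(t,tY).
\label{eq:frame}
\end{equation}
The operator $U_t$ is a product of one-body unitaries. Hence the $m$-body density matrix of $\phi$, denoted $\tilde\rho_m(t)$, has the same spectrum as $\rho_m(t)$.

Direct substitution shows that $U_t^\dagger U_{t'}$ implements Eq.~(\ref{eq:conf}) with $\lambda=1/t-1/t'$, including the Jacobian and the gauge factor. Emergent conformal symmetry therefore means that $\tilde\rho_m(t)$ and $\tilde\rho_m(t')$ agree when both times are large. We quantify its failure by the {\em symmetry defect}:
\begin{equation}
\delta_m=\limsup_{t\to\infty}\,\limsup_{t'\to\infty}\ \frac12\big\|\tilde\rho_m(t)-\tilde\rho_m(t')\big\|_1 .
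\label{eq:defect}
\end{equation}
It lies between zero and one, is non-decreasing in $m$, and vanishes exactly when $\tilde\rho_m(t)$ converges in trace norm.

For a scale invariant Hamiltonian $H_s$, one has $i\partial_t\phi=t^{-2}H_s\phi$. Since $t^{-2}$ is integrable, $\phi$ converges and all $\delta_m$ vanish. This is the emergent symmetry of Ref.~\cite{Maki19}.

Let $w_1\ge w_2\ge\dots$ be the eigenvalues of $\rho_m(t)$. As in information spectrum methods \cite{Nagaoka07}, we introduce a random variable $Z_m(t)$ that takes the value $-\ln w_i$ with probability $w_i$. Its mean is the entropy:
\begin{equation}
S_m(t)=-\Tr\rho_m\ln\rho_m=\mathbb E\,Z_m(t).
\end{equation}
We will first locate the distribution of $Z_m$, and then take its mean.

\section{Density Matrices and Their Modes}
\label{sec:modes}

We regard $\psi(t)$ as the kernel of an operator $K_t$ from $B$ to $A$. Then $\rho_m=K_tK_t^\dagger$, and the Hilbert-Schmidt norm $\|K_t\|_2$ is the norm of the vector.

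We say that a family $K_t$ {\em occupies $\cN(t)$ modes}, with $\cN\geq1$, if the following holds. For every $\epsilon>0$ there is a $c$ such that, at all late times, $K_t$ is within Hilbert-Schmidt distance $\epsilon$ of
\begin{itemize}
\item an operator of rank at most $c\,\cN$, and
\item an operator, possibly a different one, of norm at most $(c/\cN)^{1/2}$.
\end{itemize}
For a given $\cN$, such families form a linear space. This space is closed under approximation in $\limsup_t\|\cdot\|_2$. It is unchanged by exchanging $A$ and $B$, and by time dependent unitaries that act on $A$ or $B$ alone.

The following three properties are proved in Appendix \ref{app:spectra}.

{\em i) Superpositions.} Let $K_t$ be a finite sum of orthogonal pieces with constant weights $p_j$, $\sum_jp_j=1$. Suppose that piece $j$ occupies $\cN_j$ modes, with $\cN_{j+1}/\cN_j\to\infty$. Then for each $j$:
\begin{equation}
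\lim_{M\to\infty}\limsup_{t\to\infty}\Big|\Prob\big(|Z_m-\ln\cN_j|\le M\big)-p_j\Big|=0 .
\label{eq:bands}
\end{equation}
The spectrum thus splits into bands, each of bounded width on a logarithmic scale.

{\em ii) Oscillating phases.} Let $K_t=e^{i\Phi_t(\xi,\eta)}F(\xi,\eta)$, where $\xi$ and $\eta$ are coordinates of $A$ and $B$. Here $\Phi_t$ is real, and $F$ is any fixed square integrable function, possibly with discrete labels. Assign a number $L_j(t)\ge1$ to each component $\xi_j$. Suppose that almost every point has a neighbourhood, a product of two balls, on which at late times $\Phi_t$ is smooth and obeys:
\begin{align}
&|\partial_{\xi_j}\partial_\eta^\beta\Phi_t|\le c_\beta L_j\quad\text{for all }j\text{ and all }\beta,
\label{eq:phase1}\\
&\sum_jL_j|\xi_j-\xi_j'|\le c+c\,\big|\nabla_\eta\Phi_t(\xi,\eta)-\nabla_\eta\Phi_t(\xi',\eta)\big| .
\label{eq:phase2}
\end{align}
Then $K_t$ occupies $\prod_jL_j$ modes.

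{\em iii) Tails.} Let $Y_A,P_A$ be canonical variables of $A$. Suppose that $\langle|Y_A|^{2\sigma}+|P_A/L(t)|^{2\sigma}\rangle\le c$ for some $\sigma>0$. Then, for $z\ge0$:
\begin{equation}
\Prob\big(Z_m>dm\ln L+z\big)\le c\,e^{-z/(1+dm/\sigma)} .
\label{eq:tail}
\end{equation}
This prevents a small part of the state from carrying a large share of the entropy.

\section{Emergent Conformal Symmetry without Scale Invariance}
\label{sec:pair}

In this section the Hamiltonian is:
\begin{equation}
H=\frac{P^2}{2}+\sum_{i<j}v({\bf r}_i-{\bf r}_j),
\label{eq:H}
\end{equation}
where $v$ is real, even and bounded, and otherwise of arbitrary strength and sign. We call $v$ {\em short range} if $|v|\le c(1+r)^{-1-\epsilon}$ for some $\epsilon>0$. We call it {\em long range} if it differs from such a potential by a tail $g\,r^{-\mu}$ at $r\ge1$, with $g\ne0$ and $\sqrt3-1<\mu\le1$. A tail generates a phase proportional to:
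\begin{equation}
\Lambda(t)=1+\int_1^t\tau^{-\mu}\,d\tau .
\label{eq:Lambda}
\end{equation}
For short range potentials we put $g=0$ and $\Lambda=1$.

\subsection{Outgoing Channels}

Let $\cP$ be a partition of the particles into clusters $\gamma$ of size $|\gamma|$. Removing the potentials between different clusters leaves:
\begin{equation}
H_\cP=\sum_{\gamma\in\cP}\Big(\frac{{\bf P}_\gamma^2}{2|\gamma|}+h_\gamma\Big),
\end{equation}
with ${\bf P}_\gamma$ the total momentum of a cluster and $h_\gamma$ its internal Hamiltonian. In terms of the velocities ${\bf u}_\gamma={\bf P}_\gamma/|\gamma|$, define:
\begin{equation}
W_\cP=\sum_{\gamma<\gamma'}\frac{|\gamma||\gamma'|}{|{\bf u}_\gamma-{\bf u}_{\gamma'}|^{\mu}} .
\label{eq:W}
\end{equation}

We use the asymptotic completeness theorem. It is due to Sigal and Soffer \cite{Sigal87,Graf90} for short range potentials, and to Derezi\'nski \cite{Derezinski93,DGbook} for long range ones. It states that every solution is an orthogonal sum of solutions, $\psi(t)=\sum_\cP\psi_\cP(t)$, with:
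\begin{equation}
\big\|\psi_\cP(t)-e^{-itH_\cP-ig\Lambda(t)W_\cP}F_\cP\big\|\to0 .
\label{eq:AC}
\end{equation}
Here $F_\cP$ lies in the closed span of the states in which every cluster is in an eigenstate of its $h_\gamma$. Conversely, each such $F_\cP$ corresponds to a solution. The phase $g\Lambda W_\cP$ differs from Dollard's phase \cite{Dollard64} by a convergent function of the velocities, which we have absorbed in $F_\cP$.

The probability of the outcome $\cP$ is $p_\cP=\|F_\cP\|^2$. The bound fraction $f_b$ is the probability that a given particle belongs to a cluster with $|\gamma|\ge2$.

\subsection{The Spectrum and the Symmetry Defect}

For a given $\cP$, let $k$ be the number of clusters with members in both $A$ and $B$. Let $n_A$ and $n_B$ count the clusters, single particles included, that lie wholly in $A$ and wholly in $B$. In Appendix \ref{app:channel} we show that $\psi_\cP$ occupies
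\begin{equation}
\cN_\cP=t^{dk}\,\Lambda(t)^{d\min(n_A,n_B)}
\label{eq:modes}
\end{equation}
modes. No decay of the bound state wave functions is needed.

Any two of the functions $\cN_\cP$ either are comparable, or have a ratio that tends to zero or infinity. After grouping the comparable ones, Eq.~(\ref{eq:bands}) applies. The spectrum of $\rho_m$ therefore consists of bands at $w\sim1/\cN_\cP$, with weights given by the sums of the corresponding $p_\cP$.

For $m=1$ there are at most two bands. A bound particle has $k=1$, $n_A=0$, and occupies $t^d$ modes. A free particle has $k=0$, $n_A=1$, and occupies $\Lambda^d$ modes. As shown in Appendix \ref{app:channel}, this implies:
\begin{equation}
\delta_1=\begin{cases}f_b&\text{for short range }v,\\ 1&\text{for long range }v.\end{cases}
\label{eq:delta}
\end{equation}

Suppose that $v$ is short range and $f_b=0$. Then only the partition into single particles contributes to Eq.~(\ref{eq:AC}). The operator $U_te^{-itP^2/2}$ converges strongly to the Fourier transform, up to a constant phase. Hence $\phi(t)$ converges, and every $\delta_m$ vanishes. If $f_b>0$, then $\delta_m\ge\delta_1>0$.

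This answers the first question. {\em For short range potentials, conformal symmetry emerges if and only if no particles leave in bound clusters.} In particular, it emerges from every initial state when no group of particles can bind, however far $H$ is from a fixed point.

\section{Relevant and Irrelevant Perturbations of a Fixed Point}
\label{sec:fixed}

We next perturb a fixed point by an operator of definite scaling dimension:
\begin{equation}
H=H_s+gV,\qquad V=\sum_{i<j}|{\bf r}_i-{\bf r}_j|^{-\mu},
\label{eq:H2}
\end{equation}
with $\mu=2-\alpha$, $0<\alpha<2$, and any $g>0$. The sum is one of quadratic forms, so finite energy means that $\langle H_s\rangle$ and $\langle V\rangle$ are both finite. The function $\Lambda(t)$ is again given by Eq.~(\ref{eq:Lambda}).

We require two properties of $H_s$. First, it is non-negative and forms the so(2,1) algebra with $C=|X|^2/2$ and $D=(X\cdot P+P\cdot X)/2$. Second, it is local. By this we mean that it obeys the usual localization (IMS) formula, and that away from coincident positions it acts as $P^2/2+g_s\sum_{i<j}r_{ij}^{-2}$ with $g_s\ge0$.

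The ideal gas and the repulsive inverse square gas are examples. So is the zero range unitary Fermi gas, for $\alpha>1$, where $V$ has a finite expectation value. Its stability is assumed here as it is in Ref.~\cite{Maki19}; proofs for $N+1$ and $2+2$ fermions are in Ref.~\cite{Moser}.

In Appendix \ref{app:fixed} we derive the long time state directly, without using Eq.~(\ref{eq:AC}):
\begin{equation}
\big\|\phi(t)-e^{-i\Theta(t,Y)}F(Y)\big\|\to0 ,
\label{eq:asym}
\end{equation}
for a fixed unit vector $F$. For $\alpha<1$ one can take $\Theta=0$. For $\alpha\ge1$:
\begin{equation}
\Theta(t,Y)=g\Lambda(t)V(Y)+o(\Lambda),
\label{eq:Theta}
\end{equation}
locally uniformly away from coincident positions, together with all derivatives in $Y$. The leading term is the phase anticipated in Refs.~\cite{Maki18,Maki19}. We also show that, for some $\sigma>0$:
\begin{equation}
\big\langle\phi(t)\big|\,|Y|^{2\sigma}+|P/\Lambda(t)|^{2\sigma}\big|\phi(t)\big\rangle\le c .
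\label{eq:moment2}
\end{equation}

For $\alpha<1$, Eq.~(\ref{eq:asym}) gives $\delta_m=0$ for all $m$.

For $\alpha\ge1$ and $m\le N/2$, let $\xi$ and $\eta$ be the positions of the particles in $A$ and $B$. The matrix $\partial_\eta\partial_\xi V$ is injective almost everywhere, see Appendix \ref{app:channel}. On a small neighbourhood of such a point, Eq.~(\ref{eq:Theta}) then gives Eqs.~(\ref{eq:phase1}) and (\ref{eq:phase2}), with every $L_j=\Lambda$. Thus $\phi(t)$ occupies $\Lambda^{dm}$ modes, and:
\begin{equation}
Z_m(t)-dm\ln\Lambda(t)\ \ \text{is bounded in probability.}
\label{eq:band2}
\end{equation}
In particular $\|\tilde\rho_m(t)\|\to0$, so that $\delta_m=1$ by Eq.~(\ref{eq:disjoint}) below. The symmetry is broken completely, for every initial state and every $g>0$.

Note that $|\phi(t)|^2\to|F|^2$ for all $\alpha$. The density and all its correlations become self-similar even when the symmetry is broken. The breaking resides in the off-diagonal part of the density matrices, to which the entropy is sensitive.

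\section{Entropy Production at Long Times}
\label{sec:entropy}

\subsection{A General Bound and Its Saturation}

We begin with a bound that holds for any dynamics. Suppose only that, for some $0<\sigma\le1$ and all $t\ge1$:
\begin{equation}
\Tr\rho_1(t)\big(|{\bf r}/t|^{2\sigma}+|{\bf p}|^{2\sigma}\big)\le c .
\label{eq:moment1}
\end{equation}
Taking $\sigma<1/2$ leaves room for the $p^{-4}$ momentum tail of zero range interactions \cite{Tan08}. After the dilation $Y=X/t$, Eq.~(\ref{eq:tail}) applies with $L=t$. In Appendix \ref{app:spectra} we deduce:
\begin{equation}
\limsup_{t\to\infty}\frac{S_m(t)}{\ln t}\le dm\,\delta_m .
\label{eq:bound}
\end{equation}
A non-zero rate of entropy production therefore always requires broken conformal symmetry.

For the Hamiltonians of Eq.~(\ref{eq:H}) the rate can be computed. Since $v$ is bounded, the kinetic energy is bounded, and $\langle|X|^2\rangle\le ct^2$. Equation (\ref{eq:moment1}) thus holds with $\sigma=1$, and Eq.~(\ref{eq:tail}) makes $Z_m/\ln t$ uniformly integrable. By Eqs.~(\ref{eq:bands}) and (\ref{eq:modes}), the same variable converges in distribution. Its mean then converges too:
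\begin{equation}
\lim_{t\to\infty}\frac{S_m(t)}{\ln t}=d\sum_\cP p_\cP\big[k+(1-\mu)\min(n_A,n_B)\big].
\label{eq:rate}
\end{equation}
The second term in the bracket is absent for short range potentials.

For $m=1$ and short range potentials, the right hand side is $d f_b$. Together with Eq.~(\ref{eq:delta}), this proves Eq.~(\ref{eq:main}). The bound (\ref{eq:bound}) is saturated, which answers the second question. {\em The one-body entropy produced per unit $\ln t$ is $d$ times the symmetry defect.} For long range potentials the one-body rate is instead $d[f_b+(1-\mu)(1-f_b)]$.

The probabilities $p_\cP$ are invariant under permutations of the particles. If $\bar n_j$ is the mean number of outgoing clusters of size $j$, the short range rate for any $m$ is therefore:
\begin{equation}
\lim_{t\to\infty}\frac{S_m(t)}{\ln t}=d\sum_{j\ge2}\bar n_j\left[1-\frac{\binom mj+\binom{N-m}j}{\binom Nj}\right].
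\label{eq:clusters}
\end{equation}

\subsection{Entropy Production near a Fixed Point}

We now return to Eq.~(\ref{eq:H2}), with $m\le N/2$. By Eq.~(\ref{eq:moment2}), the tail bound holds with $L=\Lambda$.

For $\alpha<1$, $\Lambda$ is bounded and $\tilde\rho_m(t)$ converges in trace norm. Then $Z_m$ converges in distribution with uniform exponential tails, so $S_m$ has a finite limit.

For $\alpha\ge1$, the tail bound gives $S_m\le dm\ln\Lambda+c$. Equation (\ref{eq:band2}) and $Z_m\ge0$ give $S_m\ge[1-o(1)]\,dm\ln\Lambda$. Collecting the cases answers the third question:
\begin{equation}
S_m(t)\simeq\begin{cases}
S_m(\infty)<\infty, & 0<\alpha<1,\\
dm\,\ln\ln t, & \alpha=1,\\
dm\,(\alpha-1)\ln t, & 1<\alpha<2,
\end{cases}
\label{eq:three}
\end{equation}
with corrections that are $o(1)$, $o(\ln\ln t)$ and $o(\ln t)$, respectively.

The coefficients in the last two lines do not depend on $g$, on $H_s$, on the statistics, or on the initial state. For a relevant perturbation, the entropy production rate measures the scaling dimension directly.

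In the marginal case the symmetry is fully broken, although $S_1/\ln t\to0$. One relation nevertheless covers all the Hamiltonians of Secs.~\ref{sec:pair} and \ref{sec:fixed}. Comparing their bands with their defects gives:
\begin{equation}
\delta_1=\lim_{z\to\infty}\limsup_{t\to\infty}\Prob\big(Z_1(t)>z\big).
\end{equation}
The symmetry defect is the weight of the part of the spectrum whose entropy diverges.

\subsection{The Fermi Gas near Resonance}

Consider a three dimensional Fermi gas with a bounded, finite range potential tuned near a resonance, with scattering length $a$. If dimers are the only bound clusters, Eq.~(\ref{eq:clusters}) becomes:
\begin{equation}
S_m(t)=\frac{6\,m(N-m)}{N(N-1)}\,\bar n_2\ln t+o(\ln t).
\end{equation}
If no cluster can bind, conformal symmetry emerges at finite $a$ just as it does at resonance.

This revises the picture of Ref.~\cite{Maki19}, in which any non-zero $1/a$ breaks the symmetry through a function of $\ln(t)/a$. A detuning from resonance has the same scaling dimension as a Coulomb potential, $\alpha=1$. Yet the Coulomb potential always breaks the symmetry, while the detuning does so only by creating bound clusters. The scaling dimension alone does not decide the outcome.

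The derivation of Eq.~(\ref{eq:main}) used only Eqs.~(\ref{eq:AC}) and (\ref{eq:moment1}). It therefore also applies to zero range models whenever these two hold. For two atoms both follow from the explicit solution of the point interaction \cite{Albeverio88}, with any $\sigma<1/2$.

As an example, prepare a singlet pair in the resonant ground state of a trap of unit frequency, and release it at scattering length $a$. The initial reduced radial wave function is $(2/\pi)^{1/4}e^{-r^2/4}$. For $a>0$, that of the dimer is $\sqrt{2/a}\,e^{-r/a}$. The square of their overlap is $f_b$, so that:
\begin{equation}
\lim_{t\to\infty}\frac{S_1(t)}{\ln t}=\frac{6\sqrt{2\pi}}{a}\,e^{2/a^2}\operatorname{erfc}^2\!\Big(\frac1a\Big)\qquad(a>0).
\end{equation}
For $a<0$ there is no dimer and the rate is zero. The rate thus behaves as a one-sided order parameter, which switches on linearly in $1/a$ at resonance.

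\section{Conclusion}
\label{sec:conclusion}

In this work we extended the emergence of conformal symmetry from scale invariant fixed points to all bounded short range pair potentials, and found that bound clusters are the only obstruction. We then turned the proposed link between symmetry breaking and entropy production into the identity (\ref{eq:main}). Both results follow from the band structure of the reduced density matrices, Eq.~(\ref{eq:modes}). The same method gives the rate of every $m$-body entropy, Eq.~(\ref{eq:rate}), and the universal laws near a fixed point, Eq.~(\ref{eq:three}).

The long time limit was taken at fixed $N$, and we have not estimated when the asymptotic laws set in. A vanishing rate still allows a finite amount of entropy to be produced, for instance by shear flow. For more than two particles with strictly zero range interactions at finite $a$, we have not proved Eq.~(\ref{eq:AC}). In that case the bound (\ref{eq:bound}) needs only Eq.~(\ref{eq:moment1}), but the equality is conditional.

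\appendix

\section{Spectral Estimates}
\label{app:spectra}

In this appendix we prove the three properties of Sec.~\ref{sec:modes}, and Eq.~(\ref{eq:bound}).

\subsection{Superpositions}

The sum of the $R$ largest eigenvalues is:
\begin{equation}
T(R)=\sum_{i\le R}w_i=\max_{\operatorname{rank}\Pi\le R}\|\Pi K_t\|_2^2 ,
\end{equation}
where $\Pi$ is an orthogonal projector. Fix $j$, and write $K_t=K_\le+K_>$, where $K_\le$ contains the first $j$ pieces. Then $\|K_\le\|_2^2=s_j\equiv p_1+\dots+p_j$.

At late times $K_>$ is within $\epsilon$ of an operator of norm at most $(c/\cN_{j+1})^{1/2}$. For any $\Pi$ of rank at most $R$, therefore:
\begin{equation}
\|\Pi K_>\|_2\le\epsilon+(cR/\cN_{j+1})^{1/2}.
\label{A:small}
\end{equation}
This gives the upper bound:
\begin{equation}
T(\cN_{j+1}/M)^{1/2}\le s_j^{1/2}+\epsilon+(c/M)^{1/2}.
\end{equation}
Similarly, $K_\le$ is within $\epsilon$ of an operator of rank at most $c\,\cN_j$. Taking $\Pi$ to project on its range, and using Eq.~(\ref{A:small}), gives:
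\begin{equation}
T(c\,\cN_j)^{1/2}\ge s_j^{1/2}-2\epsilon-o(1).
\end{equation}
These bounds include the end cases, in which $K_\le$ or $K_>$ is zero.

Now let $t\to\infty$ and then $M\to\infty$. In this limit, the eigenvalues with $\cN_j/M<i\le M\cN_j$ carry a weight of at least $s_j-s_{j-1}=p_j$. Each of them obeys $w_i\le1/i\le M/\cN_j$. Those among them that are below $1/(M^2\cN_j)$ weigh at most $1/M$ in total. Hence the window $|Z_m-\ln\cN_j|\le2\ln M$ has a limiting weight of at least $p_j$. The windows are disjoint at late times and $\sum_jp_j=1$, which proves Eq.~(\ref{eq:bands}).

\subsection{Oscillating Phases}

By linearity and closure, it suffices to take $F=f(\xi)h(\eta)$ with fixed discrete labels. Here $f$ and $h$ are smooth, and compactly supported in one of the stated neighbourhoods. Such functions span a dense subspace. Let $n$ be the dimension of $\xi$.

For the rank, divide the support of $f$ into cells with sides $\epsilon/L_j$. In each cell, replace the argument $\xi$ of $\Phi_t$ by one fixed point of that cell. By Eq.~(\ref{eq:phase1}), this changes $K_t$ by at most $c\epsilon$ in Hilbert-Schmidt norm. The new operator has rank at most the number of cells, $c\,\epsilon^{-n}\prod_jL_j$.

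For the norm we use an anisotropic version of H\"ormander's argument \cite{Hormander73}. The kernel of $K_tK_t^\dagger$ is:
\begin{equation}
f(\xi)\overline{f(\xi')}\int d\eta\,|h(\eta)|^2e^{i\Psi(\eta)},
\end{equation}
with $\Psi=\Phi_t(\xi,\cdot)-\Phi_t(\xi',\cdot)$. Put $\ell=\sum_jL_j|\xi_j-\xi'_j|$. By Eq.~(\ref{eq:phase1}), all derivatives of $\Psi$ are $O(\ell)$. By Eq.~(\ref{eq:phase2}), $|\nabla\Psi|\ge\ell/c$ once $\ell$ exceeds a constant. Integrating by parts $n+1$ times bounds the kernel by $c(1+\ell)^{-n-1}$. The Schur test then gives $\|K_t\|^2\le c/\prod_jL_j$.

\subsection{Tails and the General Bound}

Let $\rho_<$ be the part of $\rho_m$ with eigenvalues below $e^{-z}$. Since $\rho_<\le e^{-z}$ and $\rho_<\le\rho_m$, every finite rank projector $\Pi$ gives:
\begin{equation}
\Prob(Z_m>z)\le e^{-z}\operatorname{rank}\Pi+\Tr\rho_m(1-\Pi).
\label{A:basic}
\end{equation}

Set $n=dm$ and $\hat h=|Y_A|^{2\sigma}+|P_A/L|^{2\sigma}$, and let $\Pi$ project on $\hat h\le E$. The Golden-Thompson inequality yields:
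\begin{equation}
\operatorname{rank}\Pi\le e\Tr e^{-\hat h/E}\le c\,L^nE^{n/\sigma}.
\end{equation}
Markov's inequality yields $\Tr\rho_m(1-\Pi)\le c/E$. Replacing $z$ by $n\ln L+z$ in Eq.~(\ref{A:basic}), and choosing $E=e^{z/(1+n/\sigma)}$, proves Eq.~(\ref{eq:tail}).

To prove Eq.~(\ref{eq:bound}), fix $\epsilon>0$. By Eq.~(\ref{eq:defect}), there is a $t_0$ such that $\frac12\|\tilde\rho_m(t_0)-\tilde\rho_m(t)\|_1\le\delta_m+\epsilon$ at all late $t$. Choose $\Pi$ of finite rank with $\Tr\tilde\rho_m(t_0)(1-\Pi)\le\epsilon$. Equation (\ref{A:basic}), applied to $\tilde\rho_m(t)$, shows that $\Prob(Z_m>z)\le\delta_m+3\epsilon$ for a fixed large $z$ and all late $t$. Now take the mean of:
\begin{equation}
Z_m\le z+dm\ln t\;{\bf 1}_{Z_m>z}+(Z_m-dm\ln t)_+ .
\end{equation}
The last term has a bounded mean by Eq.~(\ref{eq:tail}). Dividing by $\ln t$ and letting $\epsilon\to0$ gives Eq.~(\ref{eq:bound}).

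\section{The Modes of an Outgoing Channel}
\label{app:channel}

In this appendix we prove Eqs.~(\ref{eq:modes}) and (\ref{eq:delta}).

\subsection{Counting the Modes}

By linearity and closure, we may assume that $F_\cP$ has a definite internal energy. In momentum space, the evolution in Eq.~(\ref{eq:AC}) then multiplies the fixed function $F_\cP$ by a phase. Exchanging $A$ and $B$ if necessary, we assume $n_A\le n_B$.

For each of the $k$ divided clusters, let ${\bf x}_\gamma$ and ${\bf y}_\gamma$ be the total momenta of its members in $A$ and in $B$. Thus ${\bf P}_\gamma={\bf x}_\gamma+{\bf y}_\gamma$. Let $u\in\mathbb R^{dn_A}$ and $z\in\mathbb R^{dn_B}$ collect the velocities of the undivided clusters. Relative momenta complete $(x,u)$ to coordinates $\xi$ of $A$, and $(y,z)$ to coordinates $\eta$ of $B$.

All kinetic terms, except the cross terms of the divided clusters, act on $A$ or $B$ alone. They can be dropped, which leaves:
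\begin{equation}
-\Phi_t=t\sum_{\gamma\ \rm divided}\frac{{\bf x}_\gamma\cdot{\bf y}_\gamma}{|\gamma|}+g\Lambda\,W_\cP(x+y,u,z).
\end{equation}
We assign $L_j=t$ to the components of $x$, $L_j=\Lambda$ to those of $u$, and $L_j=1$ to the rest. Their product is $\cN_\cP$. Since $\Lambda=o(t)$, Eq.~(\ref{eq:phase1}) holds away from coincident velocities.

For $g=0$, Eq.~(\ref{eq:phase2}) is immediate. The coordinates with $L_j=1$ range over a bounded set, and are covered by the additive constant.

For $g\ne0$, work near a point at which $\partial_z\partial_uW_\cP$ is injective. Let $G$ be the gradient difference in Eq.~(\ref{eq:phase2}). On a small enough neighbourhood, its $z$ and $y$ components give, respectively:
\begin{align}
\Lambda|u-u'|&\le cG+c\Lambda|x-x'|,\nonumber\\
t|x-x'|&\le cG+c\Lambda\big(|x-x'|+|u-u'|\big).
\end{align}
Insert the first line in the second, and use $\Lambda=o(t)$. This gives $t|x-x'|+\Lambda|u-u'|\le cG$, and Eq.~(\ref{eq:phase2}) follows.

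It remains to show that $\partial_z\partial_uW_\cP$ is injective almost everywhere. Consider the square submatrix with blocks $\partial^2W_\cP/\partial{\bf u}_i\partial{\bf z}_j$, $i,j\le n_A$. Each block is a non-zero multiple of the Hessian of $|{\bf q}|^{-\mu}$ at ${\bf q}={\bf u}_i-{\bf z}_j$. This Hessian has the radial eigenvalue $\mu(\mu+1)q^{-\mu-2}$ and transverse eigenvalues $-\mu q^{-\mu-2}$, so it is invertible.

Let each ${\bf z}_i$ approach ${\bf u}_i$, with the ${\bf u}_i$ distinct. The diagonal blocks then dominate, and the determinant is non-zero. The determinant is real analytic away from coincident velocities. For $d\ge2$ that region is connected, so the determinant vanishes only on a null set. For $d=1$, continue the entries from any given ordering to complex velocities. There the region is again connected, and the same argument applies.

This proves Eq.~(\ref{eq:modes}). The last argument holds for every $\mu>0$. With all clusters of size one, it also gives the injectivity of $\partial_\eta\partial_\xi V$ used in Sec.~\ref{sec:fixed}.

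\subsection{The Symmetry Defect}

Let $Q$ be a fixed trace class operator, and let $R_t\ge0$ have constant trace and satisfy $\|R_t\|\to0$. Then:
\begin{equation}
\|Q-R_t\|_1\to\|Q\|_1+\Tr R_t .
\label{eq:disjoint}
\end{equation}
Indeed, it suffices to take $Q=\Pi Q\Pi$ with $\Pi$ of finite rank. In that case $\|\Pi R_t\|_1\to0$, so $Q$ and $R_t$ act asymptotically on orthogonal subspaces.

A family that occupies $\cN\to\infty$ modes has an operator norm that tends to zero. For long range potentials this applies to every channel when $m=1$. Hence $\|\tilde\rho_1(t)\|\to0$, and Eq.~(\ref{eq:disjoint}) gives $\delta_1=1$.

For short range potentials, write $K_t=K_f+K_b$ in the conformal frame, according to whether particle 1 is free or bound. The operator $R_t=K_bK_b^\dagger$ has trace $f_b$, and its norm tends to zero.

The piece $K_f$ occupies a bounded number of modes. It is therefore within $\epsilon$ of an operator $K'$ of bounded rank, and:
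\begin{equation}
\|K_fK_b^\dagger\|_1\le\epsilon+(\operatorname{rank}K')\,\|K'\|\,\|K_b\|\to\epsilon .
\end{equation}
The cross terms thus vanish in trace norm.

Let $H_B$ be the Hamiltonian of the other $N-1$ particles. Apply the converse part of Eq.~(\ref{eq:AC}) to $H_B$. It shows that the channels in which particle 1 is free sum to $e^{-it{\bf p}_1^2/2}e^{-itH_B}F'+o(1)$, for a fixed vector $F'$. The factor $e^{-itH_B}$ drops out of the partial trace, and the free evolution of particle 1 converges in the conformal frame. Hence $K_fK_f^\dagger$ converges in trace norm to some $\Gamma$, and:
\begin{equation}
\big\|\tilde\rho_1(t)-\Gamma-R_t\big\|_1\to0 .
\end{equation}
By Eq.~(\ref{eq:disjoint}), as $t'\to\infty$:
\begin{equation}
\|\tilde\rho_1(t)-\tilde\rho_1(t')\|_1\to\|\tilde\rho_1(t)-\Gamma\|_1+f_b .
\end{equation}
The right hand side tends to $2f_b$ as $t\to\infty$. Therefore $\delta_1=f_b$.

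\section{The Long Time State near a Fixed Point}
\label{app:fixed}

In this appendix we prove Eqs.~(\ref{eq:asym})--(\ref{eq:moment2}). The tools are standard ones: the pseudoconformal estimate \cite{Tsutsumi84}, and an eikonal phase in position space \cite{DG97}.

\subsection{A Monotonicity Law}

Define $q(t)=\langle\phi|H_s|\phi\rangle$ and $\mathcal V(t)=\langle\phi|V|\phi\rangle$. The so(2,1) algebra gives, with averages taken in $\psi(t)$:
\begin{align}
q+gt^\alpha\mathcal V&=t^2\langle H\rangle-t\langle D\rangle+\langle C\rangle,\nonumber\\
\partial_t\langle C\rangle&=\langle D\rangle,\nonumber\\
\partial_t\langle D\rangle&=2\langle H_s\rangle+\mu g\langle V\rangle .
\end{align}
The derivative of the first line is therefore $\alpha gt^{\alpha-1}\mathcal V$. Consequently:
\begin{equation}
\partial_t\big(t^{-\alpha}q+g\mathcal V\big)=-\alpha t^{-\alpha-1}q\le0 .
\end{equation}
Thus $q\le ct^\alpha$ and $\mathcal V\le c$ for $t\ge1$. Moreover $\partial_t^2\langle C\rangle\le2\langle H\rangle$, so that $\langle\phi||Y|^2|\phi\rangle\le c$.

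\subsection{Removing the Collisions}

In this subsection $c$ does not depend on $\epsilon\in(0,1)$. Let $\Omega_\epsilon$ be the region in which all pair distances exceed $\epsilon$. Let $0\le\chi\le1$ be a smooth symmetric cutoff, equal to one on $\Omega_{2\epsilon}$ and to zero outside $\Omega_\epsilon$, with $j$th derivatives of order $\epsilon^{-j}$. The bound on $\mathcal V$ gives:
\begin{equation}
\|(1-\chi)\phi\|\le c\,\epsilon^{\mu/2}.
\label{C:near}
\end{equation}

Apply the localization formula to a partition of unity that separates $\Omega_\epsilon$ from the complement of $\Omega_{\epsilon/2}$. Since $H_s\ge0$ and $g_s\ge0$, it gives:
\begin{equation}
\|\nabla\phi\|_{L^2(\Omega_\epsilon)}\le c\,(q^{1/2}+\epsilon^{-1}).
\label{C:grad}
\end{equation}

Let $V_\epsilon$ be a smooth function with bounded derivatives that equals $V$ on $\Omega_\epsilon$, with $|\nabla V_\epsilon|\le c\epsilon^{-3}$. The Schr\"odinger equation in the conformal frame implies:
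\begin{equation}
i\partial_t(\chi\phi)=\Big(\frac{P^2}{2t^2}+\frac{g}{t^{\mu}}V_\epsilon\Big)\chi\phi+r(t).
\label{C:eq}
\end{equation}
The source $r$ consists of $t^{-2}[\chi,P^2/2]\phi$ and the inverse square term acting on $\chi\phi$. By Eq.~(\ref{C:grad}), $\|r(t)\|\le c\,\epsilon^{-2}t^{-1-\mu/2}$.

Set $T=\epsilon^{-6/\mu}$, so that $\int_T^\infty\|r\|\,dt\le c\epsilon$. For $t\le T$ define $\phi_\epsilon=\chi\phi$. For $t\ge T$, continue $\phi_\epsilon$ by Eq.~(\ref{C:eq}) without the source. Duhamel's formula and Eq.~(\ref{C:near}) give, for all $t\ge1$:
\begin{equation}
\|\phi(t)-\phi_\epsilon(t)\|\le c\,\epsilon^{\mu/2}.
\label{C:approx}
\end{equation}

For $t\le T$, Eq.~(\ref{C:grad}) gives $\|P\phi_\epsilon\|\le cT$. At later times $\partial_t\|P\phi_\epsilon\|\le gt^{-\mu}\|\nabla V_\epsilon\|_\infty$. Hence $\|P\phi_\epsilon\|\le cT\Lambda(t)$ at all times. For $M>1$, choose $\epsilon$ so that $T=M^{1/2}$. Then:
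\begin{equation}
\big\|{\bf 1}_{|P|>M\Lambda}\,\phi\big\|\le c\Big(\epsilon^{\mu/2}+\frac TM\Big)\le c\,M^{-\mu^2/24}.
\end{equation}
This proves Eq.~(\ref{eq:moment2}) for $2\sigma<\mu^2/12$.

\subsection{The Asymptotic Phase}

We now fix $\epsilon$, and allow constants to depend on it. For $\mu\le1$, start from $\Theta_0=0$ and iterate:
\begin{equation}
\Theta_{j+1}(t,Y)=\int_1^td\tau\Big(\frac{gV_\epsilon}{\tau^{\mu}}+\frac{|\nabla\Theta_j|^2}{2\tau^2}\Big).
\label{C:iterate}
\end{equation}
Choose an irrational $\nu$ with $\mu/2<\nu<\mu$. We claim that, uniformly in $Y$ and with all derivatives in $Y$:
\begin{equation}
\Theta_j-\Theta_{j-1}=O(t^{1-j\nu}+1).
\label{C:diff}
\end{equation}
This holds for $\Theta_1=g(\Lambda-1)V_\epsilon$. If it holds up to $j$, then $\Theta_j$ and $\Theta_{j-1}$ are $O(t^{1-\nu})$, and:
\begin{align}
\partial_t(\Theta_{j+1}-\Theta_j)&=\frac{\nabla(\Theta_j+\Theta_{j-1})\cdot\nabla(\Theta_j-\Theta_{j-1})}{2t^2}\nonumber\\
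&=O\big(t^{-(j+1)\nu}+t^{-1-\nu}\big).
\label{C:step}
\end{align}
Integrating completes the induction.

Take $\Theta=\Theta_J$ with $J\nu>1$. Since $2\nu>\mu$, Eq.~(\ref{C:diff}) gives $\Theta=g\Lambda V_\epsilon+o(\Lambda)$. The iteration is local in $Y$. On $\Omega_\epsilon$, this phase therefore agrees with the one built from $V$ itself, which is the phase in Eqs.~(\ref{eq:asym}) and (\ref{eq:Theta}). For $\mu>1$ we take instead $\Theta=0$ and $\nu=\mu-1$.

For $t\ge T$, the function $b=e^{i\Theta}\phi_\epsilon$ obeys:
\begin{align}
i\partial_tb&=\Big(\frac{P^2-P\cdot\nabla\Theta-\nabla\Theta\cdot P}{2t^2}+\mathcal R\Big)b,\nonumber\\
\mathcal R&=\frac{|\nabla\Theta|^2}{2t^2}+\frac{g}{t^\mu}V_\epsilon-\partial_t\Theta .
\end{align}
For $\mu\le1$, $\mathcal R$ equals Eq.~(\ref{C:step}) with $j=J$. In both cases $\mathcal R$ and $t^{-2}\nabla\Theta$ are $O(t^{-1-\nu})$, with all their derivatives.

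The generator of this evolution is symmetric. Its commutator with $1+P^2$ is a second order operator with coefficients $O(t^{-1-\nu})$. By Gr\"onwall's inequality, $\|(1+P^2)b\|$ stays bounded if it is finite at $t=T$. For such data $\|\partial_tb\|=O(t^{-1-\nu})$, so $b(t)$ converges. By unitarity and density, $b(t)$ converges for all square integrable data.

Finally, Eqs.~(\ref{C:near}) and (\ref{C:approx}) show that $e^{i\Theta}\phi(t)$ stays within $c\,\epsilon^{\mu/2}$ of the convergent family $\chi b(t)$, with $c$ independent of $\epsilon$. As $\epsilon$ is arbitrary, $e^{i\Theta}\phi(t)$ is Cauchy. This proves Eq.~(\ref{eq:asym}).

\end{document}
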